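\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\erf}{\mathrm{erf}}
\newcommand{\erfc}{\mathrm{erfc}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\cbf}{\mathbf{c}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\pf}{\mathfrak{p}}
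\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\varep}{\varepsilon}
\newcommand{\tTheta}{\tilde{\Theta}}
\newcommand{\tvartheta}{\tilde{\vartheta}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\varphif}{\varphi_{\mathrm{f}}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2\\ #3 & #4 \end{smallmatrix}\right)}
\newcommand{\pars}[1]{(\!(#1)\!)}

\begin{document}
\title[Integrality of Real-Dihedral Harmonic Maass Forms]{Integrality of Harmonic Maass Forms Associated to Real Quadratic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hecke's weight one theta series of a real quadratic field have harmonic Maass preimages whose Fourier coefficients are explicit logarithms, up to multiples of the regulator with bounded denominator. We remove this denominator for every field and every odd ray class character. This proves the conjecture of Li left open by Charollois and Li, in a stronger form that is optimal. For vector-valued forms, we show that the best uniform denominator is $12$. For squarefree level prime to $3$, we show that the preimage can be chosen with a single pole of bounded order, and that this fails in level $39$.
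\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

A newform of weight one determines an Artin representation \cite{DS74}, and one expects the harmonic Maass forms above it to carry further arithmetic of the corresponding number field. Here ``above'' refers to the operator
$$
\xi_1 := 2iv \overline{\frac{\partial}{\partial \overline{\tau}}}, \quad \tau = u + iv \in \Hc,
$$
of Bruinier and Funke \cite{BF04}, which maps harmonic Maass forms of weight one onto cusp forms of weight one. For theta series of imaginary quadratic fields, suitable preimages have logarithms of algebraic numbers as the coefficients of their holomorphic parts. This was found by Kudla, Rapoport and Yang \cite{KRY99} for Eisenstein series, and developed for cusp forms by Duke and Li \cite{DL15}, Ehlen \cite{Ehlen17} and Viazovska \cite{Via19}.

We are concerned with the real quadratic case. Let $F \subset \Rb$ be a real quadratic field of discriminant $D$, with conjugation $\lambda \mapsto \lambda'$ and fundamental unit $\varep_F > 1$. Let $\varphi$ be a ray class character of conductor $\mf \cdot \infty_1$, extended by zero to all ideals, and put $M := \Nm(\mf)$ and $N := DM$. Hecke \cite{Hecke26} showed that
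$$
f_\varphi(\tau) := \sum_{\af \subset \Oc_F} \varphi(\af) q^{\Nm(\af)}, \quad q := e^{2\pi i \tau},
$$
lies in $S_{1, \chi}(\Gamma_0(N))$, where $\chi = \chi_D \cdot \varphi|_\Qb$. Fix representatives of the class group of $F$. For every nonzero ideal $\af \subset \Oc_F$, exactly one representative $\bfrak$ makes $\af\bfrak$ principal. Choose a generator $\lambda_\af$ of this product and set
\begin{equation}
\label{eq:cbf}
\cbf_\varphi(n) := \sum_{\Nm(\af) = n} \overline{\varphi}(\af) \log \left| \frac{\lambda_\af}{\lambda'_\af} \right|, \quad n \in \Zb.
\end{equation}
Charollois and Li \cite[Theorems 1.1 and 6.5]{CL20} constructed a preimage of $f_\varphi$ in $H_{1, \overline{\chi}}(\Gamma_0(N))$ whose holomorphic part $\sum_{n \gg -\infty} c^+_\varphi(n) q^n$ satisfies
\begin{equation}
\label{eq:CL}
c^+_\varphi(n) - \cbf_\varphi(n) \in \frac{1}{\kappa} \Zb[\varphi] \cdot \log \varep_F,
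\end{equation}
where $\Zb[\varphi]$ is the ring generated by the values of $\varphi$. Their bound for $\kappa$, as corrected in \cite{LS22}, is $48DM^2[\SL_2(\Zb) : \Gamma_0(2M)]$. Li and Schwagenscheidt \cite[Theorem 1.7]{LS22} lowered it to $96 \gcd(4, N)$, which is the best value known to us. The conjecture of Li \cite{Li16}, in the formulation of \cite[Remark 1.3]{CL20}, is that $\kappa = 1$ is possible. Our main result (Theorem \ref{thm:scalar}) implies this with a factor of $2$ to spare.

\begin{thm}
\label{thm:A}
For every $F$ and $\varphi$ as above, there is a harmonic Maass form $\tf_\varphi \in H_{1, \overline{\chi}}(\Gamma_0(N))$ with $\xi_1 \tf_\varphi = f_\varphi$ such that
$$
c^+_\varphi(n) - \cbf_\varphi(n) \in 2\,\Zb[\varphi] \cdot \log \varep_F \quad \text{for all } n \in \Zb.
$$
\end{thm}

\begin{rmk}
Multiplying $\lambda_{\Oc_F}$ by $\varep_F$ changes $\cbf_\varphi(1)$ by $2 \log \varep_F$. So no smaller $\Zb[\varphi]$-module gives a congruence that is independent of the generators, and in this sense the theorem is optimal.
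\end{rmk}

\begin{rmk}
For the vector-valued theorem \cite[Theorem 5.1]{CL20}, a denominator is unavoidable. We show in Theorem \ref{thm:vector} that $12$ always suffices, and that every real quadratic field contains lattices for which $12$ is needed.
\end{rmk}

The forms in \cite{CL20}, \cite{LS22} and Theorem \ref{thm:A} may have poles at all cusps. Our second result confines the poles to $\infty$ and bounds their order.

\begin{thm}
\label{thm:B}
Suppose that $N$ is squarefree. Then $f_\varphi$ has a preimage in $H_{1, \overline{\chi}}(\Gamma_0(N))$ that is bounded at every cusp other than $\infty$, has a pole of order at most $[\SL_2(\Zb) : \Gamma_0(N)]/12$ at $\infty$, and satisfies
$$
c^+_\varphi(n) - \cbf_\varphi(n) \in \frac{2}{\gcd(3, N)} \Zb[\varphi] \cdot \log \varep_F \quad \text{for all } n \in \Zb.
$$
\end{thm}

\begin{rmk}
The denominator $3$ cannot be removed when $N = 39$ (Section \ref{subsec:examples}), so Theorem \ref{thm:A} does require poles at other cusps. For general $N$, we prove Theorem \ref{thm:B} after inverting the primes $p$ with $p^2 \mid N$ (Theorem \ref{thm:poles}). We have not determined the denominators that the condition on the poles forces at those primes.
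\end{rmk}

We start from the deformed theta integral of \cite{CL20}. It reduces the problem to completing a non-holomorphic boundary term to a modular form by a $q$-series with integral coefficients. We obtain such series by subtracting a meromorphic Jacobi form from an Appell--Lerch sum of index $m$, a method of Zwegers \cite[Chapter 3]{Zw02} that was developed by Dabholkar, Murthy and Zagier \cite{DMZ12}. Two choices are available. The base point of the integral determines $m$, and Gritsenko's integral Jacobi forms \cite{Gr99} produce no denominator when $m \equiv 1 \bmod 12$. This can be arranged if $\gcd(N, 6) = 1$. Otherwise we are allowed to take a Jacobi form of level $2$ or $3$, and again there is no denominator. This proves Li's conjecture by an explicit construction. The last factor of $2$ is gained on $\Gamma_1(N)$, and we carry it to $\Gamma_0(N)$ by a computation at the supersingular points in characteristic $2$.

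Section \ref{sec:theta} reviews the theta integral, and Section \ref{sec:AL} contains the integrality results for Appell--Lerch sums. We prove the vector-valued theorem in Section \ref{sec:tTheta} and the scalar-valued theorem in Section \ref{sec:scalar}. The last section treats the poles and ends with two examples.

\section{Theta Integrals in Signature $(1, 1)$.}
\label{sec:theta}

\subsection{Lattices and the Weil representation.}
Write $\Gamma := \SL_2(\Zb)$, $T := \smat{1}{1}{0}{1}$, $S := \smat{0}{-1}{1}{0}$ and $\ebf(x) := e^{2\pi i x}$. For an even lattice $(L, Q)$ of signature $(b^+, b^-)$ with dual $L^*$, the Weil representation of the metaplectic cover of $\Gamma$ on $\Cb[L^*/L]$ is given by
$$
\rho_L(T) \ef_h = \ebf(Q(h)) \ef_h, \quad
\rho_L(S) \ef_h = \frac{\ebf((b^- - b^+)/8)}{\sqrt{|L^*/L|}} \sum_{\mu \in L^*/L} \ebf(-(h, \mu)) \ef_\mu.
$$
It factors through $\Gamma$ when the rank is even. We write $-L$ for $(L, -Q)$. If $P \subset L$ has finite index, then $\rho_P$ and $\rho_L$ are intertwined by the map
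\begin{equation}
\label{eq:push}
\ef_{h + P} \mapsto \ef_{h + L} \ \text{ for } h \in L^*, \qquad \ef_{h + P} \mapsto 0 \ \text{ for } h \notin L^*.
\end{equation}
As in \cite{CL20}, the symbols $S_k \subset M^!_k \subset H_k$ denote cusp forms, weakly holomorphic forms and harmonic Maass forms. The last have at most linear exponential growth at the cusps and cuspidal image under $\xi$.

From now on $L \subset F$ is a lattice of rank $2$, and $Q = \Nm/A$ is integral on $L$, with $A \in \Qb_{>0}$. This includes all the lattices of \cite{CL20}. For $f = \sum_h f_h \ef_h$ and a function $\alpha$ on $L^*/L$, put $f_\alpha := \sum_h \alpha(h) f_h$. For $\gamma \in \Gamma$, define $\alpha^\gamma$ by $(\rho_{-L}(\gamma) f)_\alpha = f_{\alpha^\gamma}$. This right action commutes with $\alpha \mapsto \check{\alpha}$, where $\check{\alpha}(h) := \alpha(-h)$.

\subsection{The deformed integral.}
For $t > 0$ and $\lambda \in F$, let
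$$
x_t(\lambda) := \frac{\lambda t^{-1} + \lambda' t}{\sqrt{2A}}, \quad y_t(\lambda) := \frac{\lambda t^{-1} - \lambda' t}{\sqrt{2A}}.
$$
Then $Q = (x_t^2 - y_t^2)/2$ and $t \partial_t x_t = -y_t$. By \cite[Theorem 4.1]{Bo98}, the theta function with components
$$
\Theta_h(\tau; t) := \sqrt{2v} \sum_{\lambda \in L + h} y_t(\lambda) e^{-2\pi v x_t(\lambda)^2} q^{-Q(\lambda)}
$$
transforms with weight $1$ and representation $\rho_{-L}$. Fix $t_0 > 0$ and a totally positive unit $\varep > 1$ with $\varep L = L$. The same transformation law then holds for
$$
I_h(\tau) := 2 \int_{t_0}^{\varep t_0} \Theta_h(\tau; t) \log t \, \frac{dt}{t}.
$$
Let $s_t(\lambda) := \lim_{t_1 \downarrow t} \sgn\, x_{t_1}(\lambda)$ and $b_t(\lambda) := s_t(\lambda) - \erf(\sqrt{2\pi v}\, x_t(\lambda))$. The boundary term is
$$
\tTheta^*_h(\tau) := \sum_{\lambda \in L + h} b_{t_0}(\lambda) q^{-Q(\lambda)} = - \tTheta^*_{-h}(\tau).
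$$
We have $b_t(0) = 0$ and $|b_t(\lambda) q^{-Q(\lambda)}| \le e^{-\pi v (x_t(\lambda)^2 + y_t(\lambda)^2)}$. Thus all these series converge rapidly, and $I_h$ and $\tTheta^*_h$ tend to $0$ as $v \to \infty$.

For a function $\alpha$ on $L^*/L$ that is invariant under $\varep$, define
\begin{align*}
\vartheta_\alpha(\tau) &:= \sum_{\lambda \in L^*/\varep^\Zb,\; Q(\lambda) > 0} \alpha(\lambda) \sgn(\lambda) q^{Q(\lambda)},\\
\vartheta^*_\alpha(\tau) &:= \sum_{\lambda \in L^*/\varep^\Zb,\; Q(\lambda) > 0} \alpha(\lambda) \sgn(\lambda) \Gamma(0, 4\pi Q(\lambda) v) q^{-Q(\lambda)},\\
\Lc_\alpha(\tau) &:= \sum_{\substack{\lambda \in L^*,\; Q(\lambda) < 0 \\ t_0^2 < |\lambda/\lambda'| \le \varep^2 t_0^2}} \alpha(\lambda) \sgn(\lambda) \log \left| \frac{\lambda}{\lambda'} \right| q^{-Q(\lambda)}.
\end{align*}
The first is Hecke's cusp form, and $\xi_1(-\vartheta^*_\alpha) = \vartheta_{\overline{\alpha}}$. The next result is \cite[Proposition 5.5]{CL20} with an arbitrary base point $t_0$. We include a proof, since the terms on the boundary affect our congruences.

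\begin{prop}
\label{prop:deform}
We have $I_\alpha = \Lc_\alpha - \vartheta^*_\alpha + \log \varep \cdot \tTheta^*_\alpha$. Hence for any holomorphic $q$-series $H$, the function
$$
I_\alpha + \log \varep \cdot (H - \tTheta^*_\alpha)
$$
is harmonic, has holomorphic part $\Lc_\alpha + \log \varep \cdot H$, and maps to $\vartheta_{\overline{\alpha}}$ under $\xi_1$.
\end{prop}

\begin{proof}
As measures in $t$, we have
$$
2\sqrt{2v}\, y_t e^{-2\pi v x_t^2} \frac{dt}{t} = - d\, \erf(\sqrt{2\pi v}\, x_t) = db_t - ds_t.
$$
Multiply by $\log t$ and integrate over $(t_0, \varep t_0]$. The contribution of $\lambda \neq 0$ to $I_\alpha$ becomes $\alpha(\lambda) q^{-Q(\lambda)}$ times
$$
\big[ b_t(\lambda) \log t \big]_{t_0}^{\varep t_0} - \int_{(t_0, \varep t_0]} \log t \, ds_t(\lambda) - \int_{t_0}^{\varep t_0} b_t(\lambda) \frac{dt}{t}.
$$
Since $b_{\varep t}(\varep \lambda) = b_t(\lambda)$, the first terms add up to $\log \varep \cdot \tTheta^*_\alpha$. Put $t_\lambda := |\lambda/\lambda'|^{1/2}$. The function $s_t(\lambda)$ is constant if $Q(\lambda) > 0$, and jumps by $-2\sgn(\lambda)$ at $t_\lambda$ if $Q(\lambda) < 0$. So the second terms add up to $\Lc_\alpha$.

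Over an orbit of $\varep$, the last integrals unfold to $\int_0^\infty b_t(\lambda) \frac{dt}{t}$. If $Q(\lambda) < 0$, this vanishes, because $t \mapsto t_\lambda^2/t$ changes the sign of $x_t(\lambda)$. If $Q(\lambda) > 0$, put $w := 4\pi Q(\lambda) v$. The integral is then $\sgn(\lambda)$ times
$$
\int_\Rb \erfc(\sqrt{w} \cosh r) \, dr = \Gamma(0, w),
$$
as both sides vanish at $w = \infty$ and have derivative $-e^{-w}/w$.
\end{proof}

\section{Appell--Lerch Sums and Integrality.}
\label{sec:AL}

\subsection{Mock modular forms of weight $\frac{1}{2}$.}
Let $m \ge 1$ and $\zeta := \ebf(z)$. For $r \in \Zb/2m\Zb$, put
\begin{gather*}
\theta_{m, r}(\tau, z) := \sum_{n \equiv r \,(2m)} q^{n^2/4m} \zeta^n, \qquad
\Ac_m(\tau, z) := \sum_{n \in \Zb} q^{mn^2} \zeta^{2mn} \frac{1 + q^n \zeta}{1 - q^n \zeta},\\
U^*_r(\tau) := \sum_{n \equiv r \,(2m)} \sgn(n) \erfc \big(|n| \sqrt{\pi v/m}\big) q^{-n^2/4m},
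\end{gather*}
with $\sgn(0) = 0$. Zwegers proved that $\Ac_m - \sum_r U^*_r \theta_{m, r}$ transforms as a Jacobi form of weight $1$ and index $m$ on $\Gamma$. It is the function $2\tilde{f}_0$ of \cite[Proposition 3.5]{Zw02}.

Recall the coordinates of the Tate curve,
$$
X := \sum_{n \in \Zb} \frac{q^n \zeta}{(1 - q^n \zeta)^2} - 2 \sum_{n \ge 1} \sigma_1(n) q^n, \quad
Y := \sum_{n \in \Zb} \frac{(q^n \zeta)^2}{(1 - q^n \zeta)^3} + \sum_{n \ge 1} \sigma_1(n) q^n.
$$
The normalized Weierstrass functions $\wp := X + \frac{1}{12}$ and $\wp' := 2Y + X$ are meromorphic Jacobi forms of index $0$ and weights $2$ and $3$. We also need the weak Jacobi form
$$
\phi_{-2, 1} := (\zeta - 2 + \zeta^{-1}) \prod_{n \ge 1} \frac{(1 - q^n \zeta)^2 (1 - q^n \zeta^{-1})^2}{(1 - q^n)^4}
$$
of weight $-2$ and index $1$. Let $\Pc_m$ be the set of functions
$$
\psi = \phi_{-2, 1}^m \Big( \wp' \wp^{m-1} + \sum_{j = 0}^{m} a_j \wp^j + \sum_{j = 0}^{m-2} b_j \wp' \wp^j \Big),
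$$
where $a_j(\tau)$ and $b_j(\tau)$ are weakly holomorphic forms of weights $2m + 1 - 2j$ and $2m - 2 - 2j$ on some congruence subgroup. The slash operator $\psi \mapsto \psi|\gamma$ of weight $1$ and index $m$ acts on $\Pc_m$ by slashing the $a_j$ and $b_j$.

Both $\psi$ and $\Ac_m$ obey the elliptic transformation law of index $m$. They have poles only at $\Zb\tau + \Zb$, with polar part $-1/(\pi i z)$ at $z = 0$. Their difference is therefore entire in $z$ and has a theta decomposition
\begin{equation}
\label{eq:U}
\Ac_m - \psi = \sum_{r \bmod 2m} U^+_r[\psi](\tau) \, \theta_{m, r}(\tau, z).
\end{equation}
Each $U^+_r[\psi]$ is a holomorphic $q$-series with finitely many negative exponents. Let $U[\psi]$ be the vector with components $U_r[\psi] := U^+_r[\psi] - U^*_r$, and let $\rho_m$ be the Weil representation of $(\Zb, mx^2)$. Zwegers' theorem and the transformation law of the $\theta_{m, r}$ give
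\begin{equation}
\label{eq:Utrans}
U[\psi] |_{1/2}\, \gamma = \overline{\rho_m}(\gamma) \, U[\psi|\gamma]
\end{equation}
for every $\gamma$ in the metaplectic cover of $\Gamma$. If $\psi$ is odd in $z$, then $U^+_{-r}[\psi] = -U^+_r[\psi]$.

For a subring $B \subset \Cb$, we call $\psi$ \emph{$B$-integral} if every coefficient in the $q$-expansion of $(1 - \zeta)\psi$ lies in $B[\zeta^{\pm 1}]$. We use the same term for other series in $q$ and $\zeta$.

\begin{lemma}
\label{lemma:int}
Let $\psi \in \Pc_m$ and $\kappa \in \Zb$. If $\kappa \psi$ is $B$-integral, then $\kappa U^+_r[\psi]$ has coefficients in $B$. If $\frac{1}{2}\psi$ is $B$-integral, then $U^+_r[\psi] + \delta_{r, 0}$ has coefficients in $2B$.
\end{lemma}

\begin{proof}
The series $\frac{1}{2}(\Ac_m + \theta_{m, 0}) = \sum_n q^{mn^2} \zeta^{2mn}/(1 - q^n \zeta)$ is $\Zb$-integral. A $B$-integral series without a pole at $\zeta = 1$ has coefficients in $B[\zeta^{\pm 1}]$. Now compare the coefficients of $\zeta^r$ in \eqref{eq:U}.
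\end{proof}

\subsection{The modular curve over $\Zb$.}
\label{subsec:Y}
Let $N \ge 5$. We use the following standard facts (see \cite[Chapter II]{Katz76} and \cite[\S\S 8.2, 12.3]{DI95}). Elliptic curves with an embedding of $\mu_N$ have no nontrivial automorphisms, and are classified by a smooth affine curve $\Yc$ over $\Zb$. The diamond operators act on $\Yc$ and on its Hodge bundle $\omega$. For a subring $B \subset \Cb$, evaluation at the Tate curve identifies $H^0(\Yc_B, \omega^k)$ with the forms in $M^!_k(\Gamma_1(N))$ whose expansion at $\infty$ has coefficients in $B$.

For such a form $g$ and $\gamma \in \Gamma$, the expansion of $g|\gamma$ is the value of $g$ at the Tate curve with another embedding of $\mu_N$. If $N = N_1 N_2$ with coprime factors and $\gamma \in \Gamma_0(N_1)$, this embedding is defined over $\Zb[1/N_2, \ebf(1/N_2)]\pars{q^{1/N_2}}$. In particular,
\begin{equation}
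\label{eq:qexp}
g|\gamma \text{ has coefficients in } B[1/N_2, \ebf(1/N_2)] \text{ for } \gamma \in \Gamma_0(N_1).
\end{equation}

\subsection{Three Jacobi forms.}
Put $\kappa_m := 12/\gcd(12, m - 1)$.

\begin{prop}
\label{prop:psi}
For every $m \ge 1$, the set $\Pc_m$ contains
\begin{enumerate}
\item an odd, $\Gamma$-invariant $\psi$ such that $\kappa_m \psi$ is $\Zb$-integral;
\item for $p \in \{2, 3\}$, an odd, $\Gamma_0(p)$-invariant $\psi$ that is $\Zb$-integral;
\item for $N \ge 5$, a $\Gamma_1(N)$-invariant $\psi$ such that $\frac{1}{2} \psi|\gamma$ is $\Zb$-integral for all $\gamma \in \Gamma_0(N)$, and $\Zb[1/N, \ebf(1/N)]$-integral for all $\gamma \in \Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
It is clear from the expansions that the functions
\begin{equation}
\label{eq:monomials}
\phi_{-2, 1}^m X^j \ \ (0 \le j \le m), \qquad \phi_{-2, 1}^m Y X^j \ \ (0 \le j \le m - 1)
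\end{equation}
are $\Zb$-integral.

(1) For each $n \ge 1$, Gritsenko \cite[Theorem 1.9]{Gr99} constructed a weak Jacobi form $\phi_{0, n}$ of weight $0$ and index $n$ with integral coefficients and
\begin{equation}
\label{eq:Grit}
\phi_{0, n} = \frac{n\zeta + 12 - 2n + n\zeta^{-1}}{\gcd(12, n)} + O(q), \qquad \phi_{0, n}(\tau, 0) = \frac{12}{\gcd(12, n)}.
\end{equation}
Put $\phi_{0, 0} := 1$. By \cite[Theorem 9.3]{EZ85}, $\phi_{0, n}/\phi_{-2, 1}^n$ is a polynomial of degree $n$ in $\wp$ over $\Cb[E_4, E_6]$, and its leading coefficient is $\phi_{0, n}(\tau, 0)$. So we can take $\psi = \kappa_m^{-1} \wp' \phi_{-2, 1} \phi_{0, m-1}$.

(2) The form $E_{2, p} := (pE_2(p\tau) - E_2(\tau))/(p - 1)$ has weight $2$ on $\Gamma_0(p)$ and lies in $1 + 12 q \Zb[[q]]$. Hence $\wp - E_{2, p}/12 \in X + \Zb[[q]]$, and we can take $\psi = \phi_{-2, 1}^m \wp' (\wp - E_{2, p}/12)^{m-1}$.

(3) Let $\mathcal{F}$ be the direct image on $\Yc$ of the sheaf of functions on the universal elliptic curve with a pole of order at most $2m + 1$ along the zero section. The leading coefficient defines a surjection $\mathcal{F} \otimes \omega^{2m + 1} \to \Oc_\Yc$ \cite[\S 2.2]{KM85}. As $\Yc$ is affine, there is a global section $s$ with leading coefficient $-1$. Over $\Cb$, we can expand $2s$ in the basis $\wp^j, \wp'\wp^j$, and we see that $\psi := 2 \phi_{-2, 1}^m s$ is a $\Gamma_1(N)$-invariant element of $\Pc_m$. The value of $s$ at a Tate curve with level structure is a linear combination of the $X^j$ and $YX^j$ over the ring of definition. Thus $\frac{1}{2}\psi|\gamma$ is a combination of the functions \eqref{eq:monomials} over the rings given in Section \ref{subsec:Y}.
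\end{proof}

\section{Construction of $\tTheta$ and the Vector-Valued Result.}
\label{sec:tTheta}

\subsection{Completing the boundary term.}
Choose a totally positive $\nu \in L$, and set $m := Q(\nu)$ and $t_0 := \sqrt{\nu/\nu'}$. Then $x_{t_0}(\lambda) = (\lambda, \nu)/\sqrt{2m}$. Let $\lambda^\perp$ be the projection of $\lambda$ to the negative line $\nu^\perp$. For $\psi \in \Pc_m$, define
\begin{equation}
\label{eq:tTheta}
\tTheta_h[\psi] := \sum_{\lambda \in (L + h)/\Zb\nu} U_{(\lambda, \nu)}[\psi] \, q^{-Q(\lambda^\perp)}.
\end{equation}

\begin{prop}
\label{prop:tTheta}
We have $\tTheta_\alpha[\psi] |_1 \gamma = \tTheta_{\alpha^\gamma}[\psi|\gamma]$ for all $\alpha$ and all $\gamma \in \Gamma$. Moreover $\tTheta_h[\psi] = \tTheta^+_h[\psi] - \tTheta^*_h$, where
\begin{equation}
\label{eq:tTheta+}
\tTheta^+_h[\psi] := \sum_{\lambda \in (L + h)/\Zb\nu} U^+_{(\lambda, \nu)}[\psi] \, q^{-Q(\lambda^\perp)} - \sum_{\lambda \in (L + h) \cap \nu^\perp} \sgn(\lambda) q^{-Q(\lambda)}.
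\end{equation}
This series has the following properties.
\begin{enumerate}
\item If $\psi$ is odd, then $\tTheta^+_{-h}[\psi] = -\tTheta^+_h[\psi]$.
\item If $\kappa \in \Zb$ and $\kappa\psi$ is $\Zb$-integral, then $\kappa \tTheta^+_h[\psi]$ has coefficients in $\Zb$.
\item If $\frac{1}{2}\psi$ is $B$-integral, then $\tTheta^+_h[\psi] - \delta_{h, 0}$ has coefficients in $2B$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L_1 := L \cap \nu^\perp$ and $P := \Zb\nu \oplus L_1$. The vector \eqref{eq:tTheta} is the image under \eqref{eq:push} of the tensor product of $U[\psi]$ with the theta series of the positive definite lattice $-L_1$. The transformation law thus follows from \eqref{eq:Utrans}.

Since $Q(\lambda) = (\lambda, \nu)^2/4m + Q(\lambda^\perp)$, replacing $U$ by $U^*$ in \eqref{eq:tTheta} gives the terms of $\tTheta^*_h$ with $(\lambda, \nu) \neq 0$. If $(\lambda, \nu) = 0$, then $b_{t_0}(\lambda) = \sgn(\lambda') = -\sgn(\lambda)$. This proves \eqref{eq:tTheta+}. Property (1) is clear, and (2) follows from Lemma \ref{lemma:int}.

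In (3), the same lemma shows that only the classes with $(\lambda, \nu) \equiv 0 \bmod 2m$ contribute to the first sum modulo $2B$. Each of them contains exactly one vector of $\nu^\perp$. Therefore
$$
\tTheta^+_h[\psi] \equiv \sum_{\lambda \in (L + h) \cap \nu^\perp} (1 - \sgn(\lambda)) q^{-Q(\lambda)} \equiv \delta_{h, 0} \pmod{2B}. \qedhere
$$
\end{proof}

\subsection{The optimal uniform denominator.}
Let $\Gamma_L$ be the group of totally positive units that preserve $L$ and act trivially on $L^*/L$, and let $\varep_L > 1$ be its generator. With $\varep = \varep_L$, the series $\vartheta_\alpha$ attached to the characteristic functions of the cosets are the components of Hecke's form $\vartheta(\tau, L) \in S_{1, \rho_L}(\Gamma)$.

\begin{thm}
\label{thm:vector}
Let $\nu \in L$ be totally positive and $\kappa := 12/\gcd(12, Q(\nu) - 1)$. There is a form $\tvartheta \in H_{1, \rho_{-L}}(\Gamma)$ with $\xi_1 \tvartheta = \vartheta(\tau, L)$ such that the coefficients $c^+_L(n, h)$ of its holomorphic part satisfy
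\begin{equation}
\label{eq:vector}
c^+_L(n, h) - \sum_{\substack{\lambda \in \Gamma_L \backslash (L + h) \\ -Q(\lambda) = n > 0}} \sgn(\lambda) \log \left| \frac{\lambda}{\lambda'} \right| \in \frac{1}{\kappa} \Zb \cdot \log \varep_L.
\end{equation}
In particular, $\kappa = 12$ is always admissible. Conversely, every $F$ contains a lattice $L$ for which a preimage can satisfy \eqref{eq:vector} with an integer $\kappa$ only if $12 \mid \kappa$.
\end{thm}

\begin{proof}
Take $\psi$ from Proposition \ref{prop:psi}(1) and put $\tvartheta_h := I_h + \log \varep_L \cdot \tTheta_h[\psi]$. Propositions \ref{prop:deform} and \ref{prop:tTheta} give the first claim.

For the converse, choose $n$ with $12 \mid n$ and $F = \Qb(\sqrt{2n})$. Let $L := 2\Zb + \sqrt{2n}\,\Zb$, $Q := \Nm/2$ and $\nu := 2$. Then $m = 2$ and $L^*/L = \Zb/4\Zb \times \Zb/2n\Zb$. From \eqref{eq:Grit} we find $\Ac_2 - \psi = (\zeta - \zeta^{-1})/12 + O(q)$, and so
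$$
U^+_1[\psi] = \tfrac{1}{12} q^{-1/8} + O(q^{7/8}).
$$
Write $\phi_{0, n} = \sum_s g_s \theta_{n, s}$. The $g_s = g_{-s}$ have integral coefficients, and $\sum_s g_s \theta_{n, s}(\tau, 0) = 1$. For a vector-valued $q$-series $f$, let $\{f\}$ be the constant term of $\eta^3 \sum_s g_s f_{(1, s)}$. Then \eqref{eq:tTheta+} gives $\{\tTheta^+[\psi]\} \in \frac{1}{12} + \Zb$.

On the other hand, $g := \eta^3 (\ef_1 - \ef_{-1}) \otimes \sum_s g_s \ef_s$ lies in $M^!_{1, \rho_L}(\Gamma)$. Any $w \in M^!_{1, \rho_{-L}}(\Gamma)$ satisfies $w_{-h} = -w_h$. So $2\{w\}$ is the constant term of $\sum_h g_h w_h \in M^!_2(\Gamma)$, which is zero. Every preimage of $\vartheta(\tau, L)$ has the form $\tvartheta + \log \varep_L \cdot w$. If it satisfies \eqref{eq:vector}, then $\kappa(\tTheta^+[\psi] + w)$ has integral coefficients. Applying $\{\cdot\}$ yields $12 \mid \kappa$.
\end{proof}

\section{Scalar-Valued Result.}
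\label{sec:scalar}

Let $\varep_+ \in \{\varep_F, \varep_F^2\}$ generate the totally positive units of $F$. Put $R := \Zb[\varphi]$, the ring of integers of a cyclotomic field $K$. We call a real-valued function $\ell$ on the nonzero ideals of $\Oc_F$ a \emph{logarithm} if
$$
\ell(\af_1) - \ell(\af_2) \equiv \log(\lambda/\lambda') \pmod{2 \log \varep_+}
$$
whenever $\af_1 = \lambda \af_2$ with $\lambda$ totally positive. In this section we prove the following.

\begin{thm}
\label{thm:scalar}
For every logarithm $\ell$, there is a form $\tf_\varphi \in H_{1, \overline{\chi}}(\Gamma_0(N))$ with $\xi_1 \tf_\varphi = f_\varphi$ such that for all $n \in \Zb$,
\begin{equation}
\label{eq:scalar}
c^+_\varphi(n) - \sum_{\Nm(\af) = n} \overline{\varphi}(\af) \ell(\af) \in 2R \cdot \log \varep_+.
\end{equation}
\end{thm}

\begin{rmk}
\label{rmk:deduce}
This implies Theorem \ref{thm:A}. If $\Nm(\varep_F) = 1$, then $\af \mapsto \log|\lambda_\af/\lambda'_\af|$ is a logarithm. If $\Nm(\varep_F) = -1$, it becomes one after the generators of negative norm are multiplied by $\varep_F$, which changes \eqref{eq:cbf} by elements of $2R \cdot \log \varep_F$. With generators of positive norm, the congruence in this case even holds modulo $4R \cdot \log \varep_F$.
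\end{rmk}

\subsection{An explicit completion.}
\label{subsec:explicit}
Write $\varphi((\lambda)) = \varphif(\lambda) \sgn(\lambda)$ with $\varphif$ a character modulo $\mf$. Then $\varphif(-1) = -1$ and $\varphif(\varep_+) = 1$. Fix an integral ideal $\bfrak$ prime to $\mf$, and take
$$
L := \mf\bfrak, \quad Q := \Nm/\Nm(\bfrak), \quad \varep := \varep_+.
$$
Then $L^* = \bfrak (\sqrt{D}\, \mf')^{-1}$. So $|L^*/L| = DM^2$ and the level of $L$ divides $N$. Let $\alpha$ be the function that equals $\overline{\varphif}$ on the isotropic subgroup $\bfrak/L \cong \Oc_F/\mf$ and vanishes elsewhere. It is odd and invariant under $\varep$. Choosing one element from each pair $\pm h$ in its support, we can write
$$
\alpha = \beta - \check{\beta},
$$
where $\beta$ takes values in $R$, is supported on $\bfrak/L$, and vanishes at $0$.

For $\gamma = \smat{a}{b}{c}{d} \in \Gamma_0(N)$ and isotropic $h$, we have $\rho_{\pm L}(\gamma) \ef_h = \chi_D(d) \ef_{dh}$ (see \cite[Proposition 4.5]{Sch09}). Hence
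\begin{equation}
\label{eq:Gamma0}
\beta^\gamma(h) = \chi_D(d) \beta(dh), \qquad \alpha^\gamma = \overline{\chi}(d) \alpha.
\end{equation}
It follows that $I_\alpha$ and $\vartheta_\alpha$ have weight $1$ and character $\overline{\chi}$ on $\Gamma_0(N)$.

If $p \nmid N$, then $L \otimes \Zb_p$ is an even unimodular binary lattice, so it represents every $p$-adic unit. Every coset of $12L$ contains totally positive vectors. We can therefore fix a totally positive $\nu \in L$ such that $m = Q(\nu)$ satisfies
\begin{equation}
\label{eq:m}
m \equiv 1 \bmod 4 \ \text{ if } 2 \nmid N, \qquad m \equiv 1 \bmod 3 \ \text{ if } 3 \nmid N.
\end{equation}
There is then an odd, $\Gamma_0(N)$-invariant, $\Zb$-integral $\psi_0 \in \Pc_m$. Indeed, if $\gcd(N, 6) = 1$, then $\kappa_m = 1$ and we use Proposition \ref{prop:psi}(1). Otherwise we use Proposition \ref{prop:psi}(2). By Proposition \ref{prop:tTheta}, the function
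$$
\Tc_0 := \tTheta_\alpha[\psi_0] = 2\tTheta_\beta[\psi_0]
$$
has weight $1$ and character $\overline{\chi}$ on $\Gamma_0(N)$.

We call the elements of $\Tc_0 + M^!_{1, \overline{\chi}}(\Gamma_0(N))$ \emph{completions}. For any $\Tc \in \Tc_0 + M^!_1(\Gamma_1(N))$, the function $\Tc^+ := \Tc + \tTheta^*_\alpha$ is a Laurent series in $q$. Proposition \ref{prop:tTheta}(2) shows that
\begin{equation}
\label{eq:T0}
\Tc_0^+ \in 2R\pars{q}.
\end{equation}
This is enough for Li's conjecture (see Remark \ref{rmk:explicit}). For Theorem \ref{thm:scalar}, we need to replace $2$ by $4$.

\subsection{Descent at the prime $2$.}
Since $\chi$ is odd, the group $G := (\Zb/N\Zb)^\times/\{\pm 1\}$ acts on functions of weight $1$ on $\Gamma_1(N)$ by
$$
d * f := \chi(d) \, f|_1 \gamma, \quad \gamma = \smat{a}{b}{c}{d} \in \Gamma_0(N).
$$
The invariants are the functions with character $\overline{\chi}$. This action preserves $\Mc := H^0(\Yc_R, \omega)$. The next lemma is in the spirit of Carayol's lifting lemma \cite{Ca89}. It uses the fact that the Hasse invariant in characteristic $2$ has weight one.

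\begin{lemma}
\label{lemma:H1}
The group $H^1(G, \Mc)$ is annihilated by an odd integer.
\end{lemma}

\begin{proof}
It is annihilated by $|G|$, so we must show that it vanishes after localization at each prime $\pf \mid 2$ of $R$. Let $W$ be the completed strict henselization of $R_\pf$, with uniformizer $\varpi$ and residue field $\Fb = \overline{\Fb}_2$. By flat base change, we may replace $\Mc$ by $H^0(\Yc_W, \omega)$. The cohomology group is then a finitely generated module over $\Oc(\Yc_W)^G$, supported on the special fibre. By Shapiro's lemma, its completions at closed points are the groups $H^1(G_y, \Mc_y)$. Here $y \in \Yc(\Fb)$, $G_y$ is its stabilizer, and $\Mc_y$ is the completed stalk, which is free of rank one over $\widehat{\Oc}_y \cong W[[x]]$.

Let $E$ be the elliptic curve underlying $y$. Because the moduli problem is rigid, the stabilizer of $y$ in $(\Zb/N\Zb)^\times$ is isomorphic to an abelian subgroup of $\mathrm{Aut}(E)$ containing $-1$. Now $\mathrm{Aut}(E)$ is $\{\pm 1\}$ if $E$ is ordinary, and $\SL_2(\Fb_3)$ if $E$ is supersingular. So this subgroup is cyclic of order $2$, $4$ or $6$. If $|G_y|$ is odd, there is nothing to prove. We may thus assume that $E$ is supersingular, and that $G_y$ has order $2$ and is generated by a class $d$ with $d^2 \equiv -1 \bmod N$. In particular $\chi(d)^2 = -1$, and $\chi(d) \equiv 1 \bmod \varpi$.

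We first determine the invariants of $\Mc_y/\varpi$. The involution $d$ fixes no ordinary point, so it acts nontrivially on $\Fb\pars{x}$. Its fixed field is therefore $\Fb\pars{x_1}$, where $x_1 := x \cdot d(x)$, since the latter field is fixed and has index $2$. The Hasse invariant $\mathrm{Ha} \in H^0(\Yc_{\Fb_2}, \omega)$ is fixed by the diamond operators, and has a simple zero at $y$ by Igusa's theorem \cite[\S 12.4]{KM85}. If $f \in \Mc_y/\varpi$ is invariant and nonzero, then $f/\mathrm{Ha} \in \Fb\pars{x_1}$ has order in $x$ that is even and at least $-1$. Consequently
$$
(\Mc_y/\varpi)^{G_y} = \Fb[[x_1]] \cdot \mathrm{Ha}.
$$

Next we lift these invariants. Since $\Yc$ is affine, $\mathrm{Ha}$ lifts to some $e \in H^0(\Yc, \omega)$. Then $d * e = \chi(d)(e + 2e_1)$ with $e_1 \in H^0(\Yc, \omega)$. The element
$$
\frac{e + d * e}{1 + \chi(d)} = e + (1 + \chi(d)) e_1
$$
is invariant under $G_y$ and reduces to $\mathrm{Ha}$ modulo $\varpi$. As $W[[x_1]]$ is also invariant, the map $\Mc_y^{G_y} \to (\Mc_y/\varpi)^{G_y}$ is surjective. By the long exact sequence, $\varpi$ acts injectively on $H^1(G_y, \Mc_y)$. This group is annihilated by $2$, so it vanishes.
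\end{proof}

\begin{prop}
\label{prop:four}
There is a completion $\Tc$ with $\Tc^+ \in 4R\pars{q}$.
\end{prop}

\begin{proof}
Note that $N \ge D \ge 5$. Take $\psi_1$ from Proposition \ref{prop:psi}(3), and put $\Tc_1 := 2\tTheta_\beta[\psi_1]$. It has weight $1$ on $\Gamma_1(N)$. For $\gamma \in \Gamma_0(N)$ with lower right entry $d$, we have
$$
d * \Tc_1 = 2 \tTheta_{\beta_d}[\psi_1|\gamma], \quad \beta_d := \chi(d)\beta^\gamma.
$$
By \eqref{eq:Gamma0}, the function $\beta_d$ takes values in $R$, vanishes at $0$, and satisfies $\beta_d - \check{\beta}_d = \alpha$. Hence $2\tTheta^*_{\beta_d} = \tTheta^*_\alpha$. Proposition \ref{prop:tTheta} now shows that $d * \Tc_1 \in \Tc_0 + M^!_1(\Gamma_1(N))$ and that $(d * \Tc_1)^+ \in 4R\pars{q}$.

Therefore $d \mapsto \frac{1}{4}(d * \Tc_1 - \Tc_1)$ is a cocycle with values in $\Mc$. By Lemma \ref{lemma:H1}, there are an odd integer $k$ and a form $w \in \Mc$ such that
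\begin{equation}
\label{eq:T2}
\Tc_2 := \Tc_1 - \frac{4}{k} w
\end{equation}
is invariant under $G$, and hence is a completion. So is $\Tc := k\Tc_2 - (k - 1)\Tc_0$. Since $k - 1$ is even, \eqref{eq:T0} gives $\Tc^+ \in 4R\pars{q}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:scalar}.}
\label{subsec:proof}
Let $\bfrak$ run through integral ideals prime to $\mf$ that represent the narrow class group. For each of them, choose $\Tc$ as in Proposition \ref{prop:four} and put
\begin{equation}
\label{eq:assemble}
\tf_\bfrak := \frac{\varphi(\bfrak)}{2} \big( I_\alpha + \log \varep_+ \cdot \Tc \big).
\end{equation}
By Proposition \ref{prop:deform}, $\tf_\bfrak \in H_{1, \overline{\chi}}(\Gamma_0(N))$. The vectors $\pm\lambda$ contribute equally to $\vartheta_{\overline{\alpha}}$ and to $\Lc_\alpha$. Thus
$$
\xi_1 \tf_\bfrak = \sum_{\lambda \in \bfrak/\varep_+^\Zb,\; \lambda, \lambda' > 0} \varphi(\lambda \bfrak^{-1}) q^{\Nm(\lambda\bfrak^{-1})},
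$$
which is the part of $f_\varphi$ belonging to the narrow class of $\bfrak^{-1}$. The holomorphic part of $\tf_\bfrak$ is
$$
\sum_{\substack{\lambda \in \bfrak,\; \lambda > 0 > \lambda' \\ t_0^2 < |\lambda/\lambda'| \le \varep_+^2 t_0^2}} \overline{\varphi}(\lambda\bfrak^{-1}) \log \left| \frac{\lambda}{\lambda'} \right| q^{\Nm(\lambda\bfrak^{-1})} + \frac{\varphi(\bfrak)}{2} \log \varep_+ \cdot \Tc^+.
$$
As $\bfrak$ and $\lambda$ vary in this sum, $\lambda\bfrak^{-1}$ runs once through the nonzero ideals of $\Oc_F$, and $\ell_1(\lambda\bfrak^{-1}) := \log|\lambda/\lambda'|$ is a logarithm. So $\sum_\bfrak \tf_\bfrak$ satisfies the theorem for $\ell_1$.

For any other logarithm $\ell$, the difference $\ell - \ell_1$ is constant modulo $2\log \varep_+$ on each narrow class $C$. The series $\sum_{\af \in C} \overline{\varphi}(\af) q^{\Nm(\af)}$ is a multiple of one of the $\vartheta_\alpha$, so it lies in $S_{1, \overline{\chi}}(\Gamma_0(N))$. Adding the corresponding linear combination of these cusp forms finishes the proof. \qed

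\begin{rmk}
\label{rmk:explicit}
With $\Tc_0$ in place of $\Tc$, the same argument gives \eqref{eq:scalar} modulo $R \cdot \log \varep_+$. Hence \eqref{eq:CL} holds with $\kappa = 1$ for a form whose coefficients can be read off from \eqref{eq:U} and \eqref{eq:tTheta+}.
\end{rmk}

\section{Location of the Poles and Examples.}
\label{sec:poles}

Let $R_N$ be the ring obtained from $R$ by inverting the primes $p$ with $p^2 \mid N$. Put $\delta := \gcd(3, N)$ and $n_0 := \lfloor [\Gamma : \Gamma_0(N)]/12 \rfloor$. By the argument of Remark \ref{rmk:deduce}, the following result implies Theorem \ref{thm:B}.

\begin{thm}
\label{thm:poles}
For every logarithm $\ell$, there is a preimage $\tf_\varphi \in H_{1, \overline{\chi}}(\Gamma_0(N))$ of $f_\varphi$ that is bounded at all cusps other than $\infty$, has $c^+_\varphi(n) = 0$ for $n < -n_0$, and satisfies
$$
c^+_\varphi(n) - \sum_{\Nm(\af) = n} \overline{\varphi}(\af) \ell(\af) \in \frac{2}{\delta} R_N \cdot \log \varep_+ \quad \text{for all } n \in \Zb.
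$$
\end{thm}

As in \cite{LS22}, we will recover a mock modular form from its pairings with weakly holomorphic forms by Serre duality. We keep the notation of Section \ref{subsec:explicit}.

\subsection{Expansions at the other cusps.}
Let $\Lambda$ be the module of forms in $M^!_{1, \chi}(\Gamma_0(N))$ that vanish at all cusps other than $\infty$ and have coefficients in $R_N$ at $\infty$. The eta quotient
$$
\Delta_N(\tau) := \prod_{d \mid N} \Delta(d\tau)^{d \mu(N/d)}
$$
is a modular form of positive weight on $\Gamma_0(N)$. It vanishes only at $\infty$, and is a unit in $\Zb\pars{q}$. Thus $\Lambda$ consists of the weight one quotients of cusp forms over $R_N$ with character $\chi$ by powers of $\Delta_N$. In particular, $\Lambda$ spans the complex vector space defined by the same vanishing conditions.

Let $\sigma \in \mathrm{Aut}(\Cb)$ send $\ebf(1/N)$ to $\ebf(l/N)$. For $\gamma = \smat{a}{b}{c}{d} \in \Gamma$, let $\gamma_l \in \Gamma$ be congruent to $\smat{a}{lb}{l^{-1}c}{d}$ modulo $N$. By theorems of Shimura (see \cite[Theorem 3.1]{BN20}) and McGraw \cite[Theorem 4.3]{Mc03}, we have
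\begin{equation}
\label{eq:Galois}
(g|\gamma)^\sigma = g^\sigma|\gamma_l, \qquad \rho_{-L}(\gamma)^\sigma = \rho_{-L}(\gamma_l)
\end{equation}
for weakly holomorphic forms $g$ of level $N$.

Let $\val$ be a valuation of $\overline{\Qb}$ above a prime $p$, with $\val(p) = 1$. For a series with bounded denominators, $\val$ denotes the least valuation of a coefficient. Suppose that $p$ divides $N$ exactly once, and let $\chi_p$ be the $p$-component of $\chi$. Either $p \mid D$ and $\chi_p$ is quadratic, or a prime of norm $p$ divides $\mf$ exactly once and $\chi_p$ is the corresponding component of $\varphif$. Since $\mf$ is the conductor, $\chi_p$ is nontrivial in both cases, and so $p$ is odd. The Gauss sums $\gf(\chi_p)$ and $\gf(\overline{\chi}_p)$ are divisible by $1 - \ebf(1/p)$ and have product $\pm p$. Hence
$$
e_p := \val(\gf(\chi_p)) \le 1 - \frac{1}{p - 1}.
$$
The next lemma is a variant, for forms with poles, of the estimates of Deligne and Rapoport \cite[VII.3]{DR73}.

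\begin{lemma}
\label{lemma:cusp}
If $p$ divides $N$ exactly once, $g \in \Lambda$ and $\gamma \equiv S \bmod p$, then $\val(g|\gamma) \ge e_p - 1$.
\end{lemma}

\begin{proof}
The spaces of cusp forms on $\Gamma' := \Gamma_0(p) \cap \Gamma_1(N/p)$ with character $\chi_p$ are defined over $\Qb(\chi_p)$, and $R$ is projective over $\Zb[\chi_p]$. So $g$ is an $R_N$-linear combination of quotients of such cusp forms over $\Zb[\chi_p]$ by a power of $\Delta_N$. We may replace $g$ by one of these quotients, which we assume is nonzero.

If $\sigma$ fixes the field $\Qb(\chi_p, \ebf(p/N))$, then $\gamma_l \gamma^{-1}$ lies in $\Gamma'$ and has lower right entry $l^{-1}$ modulo $p$. By \eqref{eq:Galois}, $(g|\gamma)^\sigma = \overline{\chi}_p(l) \, g|\gamma$. So $\gf(\chi_p)^{-1} g|\gamma$ has coefficients in that field, which is unramified at $p$. Thus $\val(g|\gamma) \in e_p + \Zb$. Since $e_p - 2 \le -p/(p - 1)$, it suffices to prove that
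\begin{equation}
\label{eq:strict}
\val(g|\gamma) > -\frac{p}{p - 1}.
\end{equation}

Consider the modular function $J := g^{12(p-1)} \Delta(\tau)/\Delta(p\tau)^p$ on $\Gamma'$, and let $\gamma' \in \Gamma$. If $\gamma' \in \Gamma_0(p)$, then $\val(J|\gamma') \ge 0$ by \eqref{eq:qexp}. If $\gamma' \notin \Gamma_0(p)$, then $\Delta(p\tau)|\gamma' = p^{-12} \Delta((\tau + b)/p)$ for some $b \in \Zb$. In this case $J|\gamma'$ involves only positive powers of $q$, and
$$
\val(J|\gamma') = 12(p - 1) \val(g|\gamma') + 12p.
$$
Suppose that \eqref{eq:strict} fails, so that $\val(J|\gamma) \le 0$. Put $J_1 := J^n \Delta(p\tau)/\Delta(\tau)$ with $n$ large. For $\gamma' \notin \Gamma_0(p)$, the series $J_1|\gamma'$ still involve only positive powers of $q$, and one of them has negative valuation. For $\gamma' \in \Gamma_0(p)$, they are integral. Scale $J_1$ so that the least of all these valuations is $0$. Then the reductions of the $J_1|\gamma'$, for $\gamma' \in \Gamma' \backslash \Gamma$, involve only positive powers of $q$ and are not all zero. Their elementary symmetric functions are polynomials in $j$ over the residue field that vanish at $q = 0$, so they are zero. This forces all the reductions to vanish, a contradiction.
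\end{proof}

\subsection{Integrality of the pairing.}
For a completion $\Tc$ and $\gamma \in \Gamma$, Proposition \ref{prop:tTheta} shows that $\Tc^+_\gamma := \Tc|\gamma + \tTheta^*_{\alpha^\gamma}$ is a holomorphic $q$-series. Writing $\CT$ for the constant term, define
\begin{equation}
\label{eq:Phi}
\Phi(g) := \sum_{\gamma \in \Gamma_0(N) \backslash \Gamma} \CT\big( (g|\gamma) \cdot \Tc^+_\gamma \big), \quad g \in \Lambda.
\end{equation}
This is independent of $\Tc$, because forms in $M^!_2(\Gamma)$ have no constant term.

\begin{prop}
\label{prop:Phi}
We have $\Phi(\Lambda) \subset \frac{4}{\delta} R_N$.
\end{prop}

\begin{proof}
First use the completion $\tTheta_\alpha[\psi]$, with $\psi$ from Proposition \ref{prop:psi}(1). Then
$$
\Tc^+_\gamma = \sum_h \alpha^\gamma(h) \tTheta^+_h[\psi],
$$
and $4\delta\, \tTheta^+_h[\psi]$ has coefficients in $\Zb$ by \eqref{eq:m}. By \eqref{eq:Galois}, an automorphism of $\Cb$ over $K$ permutes the terms of \eqref{eq:Phi}. So $\Phi(g) \in K$. It remains to show that $\val(\delta\Phi(g)/4) \ge 0$ above every prime $p$ with $p^2 \nmid N$.

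Suppose that $p \nmid 2N$. Then $g|\gamma$ is integral by \eqref{eq:qexp}, and $\alpha^\gamma$ is integral because $p \nmid |L^*/L|$. The claim follows.

Suppose that $p$ divides $N$ exactly once, so that $p$ is odd. The Weil representation and $\alpha$ factor as tensor products according to the $p$-part of $L^*/L$ and its complement. The representation attached to the complement has integral entries, and the one attached to the $p$-part factors through $\SL_2(\Fb_p)$. Let $\alpha_p$ be the factor of $\alpha$ at $p$. For $\gamma \in \Gamma_0(p)$, we see from \eqref{eq:qexp} and \eqref{eq:Gamma0} that $g|\gamma$ and $\alpha^\gamma$ are integral.

The remaining cosets fall into orbits under right multiplication by $T$. Each orbit has length divisible by $p$ and contains a coset represented by some $\gamma \equiv S \bmod p$. The summand of \eqref{eq:Phi} is constant on each orbit. For such $\gamma$, we have $\val(\alpha^\gamma(h)) \ge -e_p$. Indeed, if $p \mid D$, then $\alpha_p$ is supported at the origin of a group of order $p$, and its Fourier transform has valuation $-\frac{1}{2} = -e_p$. If $p \mid M$, then $\alpha_p$ is the character $\overline{\chi}_p$ on a line in a group of order $p^2$, and the nonzero values of its Fourier transform are roots of unity times $\gf(\overline{\chi}_p)/p$. By Lemma \ref{lemma:cusp}, $\delta$ times the summand has valuation at least $-1$. Hence every orbit makes an integral contribution to $\delta\Phi(g)$.

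Finally, suppose that $p = 2$ and $N$ is odd. We now use the completion $\Tc_2$ of \eqref{eq:T2}. The series $g|\gamma$ and $w|\gamma$ and the values of $\beta^\gamma$ are integral above $2$. Propositions \ref{prop:psi}(3) and \ref{prop:tTheta}(3) give
$$
(\Tc_2)^+_\gamma = 2\tTheta^+_{\beta^\gamma}[\psi_1|\gamma] - \frac{4}{k} w|\gamma \equiv 2\beta^\gamma(0) \pmod 4.
$$
This constant vanishes if $\gamma \in \Gamma_0(N)$. For the other cosets it does not contribute to \eqref{eq:Phi}, since $g|\gamma$ has no constant term. Therefore $\val(\Phi(g)/4) \ge 0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poles}.}
Let $\Wc$ be the space of forms in $M^!_{1, \overline{\chi}}(\Gamma_0(N))$ that are holomorphic at all cusps other than $\infty$. For $H \in \Cb\pars{q}$, we have the following two statements.
\begin{itemize}
\item[(a)] $H \in \Wc$ if and only if $\CT(gH) = 0$ for all $g \in \Lambda$.
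\item[(b)] If $\CT(gH) = \Phi(g)$ for all $g \in \Lambda$, then $H = \Tc^+$ for a completion $\Tc$ that is bounded at all cusps other than $\infty$.
\end{itemize}
For (b), we seek a weakly holomorphic form with expansion $H - \Tc_0^+$ at $\infty$ whose principal parts at the other cusps are those of $-(\Tc_0)^+_\gamma$. The hypothesis says that these data are orthogonal to $\Lambda$ under the residue pairing. By Serre duality (cf.\ \cite[Theorem 3.1]{Bo99}), for every $n$ there is such a form with the expansion at $\infty$ prescribed modulo $q^n$. By the valence formula, these forms coincide for $n > n_0$. The same argument with vanishing principal parts, together with the residue theorem, proves (a).

Let $V := q^{n_0} R_N[q^{-1}]$, and map $\Lambda$ to $V$ by discarding the terms beyond $q^{n_0}$. Sturm's theorem \cite{St87} says that an integral form of weight $k$ on $\Gamma_0(N)$, with character, vanishes modulo a prime if its order at $\infty$ modulo that prime exceeds $k[\Gamma : \Gamma_0(N)]/12$. Applying it to the forms $g\Delta_N^j$, we see that $\Lambda \to V$ is injective and that its cokernel $C$ is torsion-free.

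By (a), we have $\mathrm{Hom}_{R_N}(C, \Cb) = \Wc \cap q^{-n_0}\Cb[[q]]$. Multiplying by a power of $\Delta_N$ shows that this space has a finite basis with coefficients in $R$. Such a basis embeds $C$ in a free $R_N$-module of finite rank. Since $R_N$ is a Dedekind domain, $C$ is projective, and $\Lambda$ is a direct summand of $V$.

By Proposition \ref{prop:Phi}, the functional $\Phi$ therefore extends to a map $V \to \frac{4}{\delta} R_N$. This map has the form $g \mapsto \CT(gH)$ with $H \in \frac{4}{\delta} q^{-n_0} R_N[[q]]$. Now repeat Section \ref{subsec:proof} with the completion provided by (b). As $I_\alpha$ is bounded at all cusps, the resulting form has the required properties. \qed

\subsection{Examples.}
\label{subsec:examples}
We consider two fields of class number one, each with $\Nm(\varep_F) = -1$:
$$
D = 13, \ \varep_F = \tfrac{3 + \sqrt{13}}{2}, \ \mf = (\varep_F - 1); \qquad
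D = 5, \ \varep_F = \tfrac{1 + \sqrt{5}}{2}, \ \mf = (\varep_F - 4).
$$
The ideal $\mf$ has prime norm $M = 3$, respectively $M = 11$, and $\varep_F$ is a square modulo $\mf$. So $\varphi((\lambda)) := \sgn(\lambda) \left( \frac{\lambda}{\mf} \right)$ is a character of conductor $\mf \cdot \infty_1$. The adjoint representation of $f_\varphi = \sum c_\varphi(n) q^n$ is $\chi_D \oplus \chi_{-M} \oplus \chi_{-N}$, and
$$
\sum_{n \ge 1} \frac{c_\varphi(n)^2}{n^s} = \frac{\zeta(s) L(s, \chi_D) L(s, \chi_{-M}) L(s, \chi_{-N})}{\zeta(2s) \prod_{p \mid N} (1 + p^{-s})}.
$$
By the Rankin--Selberg method, $\|f_\varphi\|^2 := \int_{\Gamma_0(N) \backslash \Hc} |f_\varphi|^2 v^{-1} du\, dv$ is $[\Gamma : \Gamma_0(N)]/12$ times the residue at $s = 1$. The class number formula, with $h(-39) = h(-55) = 4$, gives
$$
\|f_\varphi\|^2 = L(0, \chi_{-M}) L(0, \chi_{-N}) \log \varep_F =
\begin{cases}
\frac{2}{3} \log \varep_+, & N = 39,\\
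2 \log \varep_+, & N = 55.
\end{cases}
$$
If a preimage of $f_\varphi$ is bounded at all cusps other than $\infty$, then Stokes' theorem \cite[Proposition 3.5]{BF04} yields
$$
\sum_{n \ge 1} c_\varphi(n) c^+_\varphi(-n) = \|f_\varphi\|^2 = \frac{2}{\delta} \log \varep_+.
$$
The $c_\varphi(n)$ are integers. So in both examples, the module $\frac{2}{\delta}\Zb \cdot \log \varep_+$ of Theorem \ref{thm:poles} cannot be replaced by a proper subgroup. For $N = 39$, it also follows that every preimage satisfying \eqref{eq:CL} with $3 \nmid \kappa$ has a pole at a cusp other than $\infty$.

\end{document}
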